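\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Dispersion of compressible rotating Euler equations\\ by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small\textbf{Abstract}: We give a short proof of Mu's theorem on the convergence rate and the lifespan of strong solutions to the 3D compressible rotating Euler equations at low Mach and Rossby numbers. Earlier proofs of the underlying dispersive estimate cut frequency space into regions and study the phase on each of them. Here a single integration by parts in one horizontal variable handles acoustic and inertial waves together, at all frequencies, and uniformly as the ratio of the Mach number to the Rossby number tends to zero. No Littlewood--Paley theory, partition of unity or Hessian is used.

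\textbf{AMS Subject Classification}: 35Q35; 76U05; 76M45
\end{quote}

\section{Introduction}

An isentropic inviscid gas filling $\R^3$, seen in a rotating frame, obeys
\begin{equation}\label{el}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\eps^{-1}\mathbf e_3\times\rho u+\delta^{-2}\nabla P(\rho)=0.
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\mathbf e_3$ the vertical unit vector, and $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. The Rossby number $\eps$ and the Mach number $\delta$ are both small. Mu \cite{Mu} considers two limits $\eps,\delta\to0$: one with $\delta/\eps$ fixed, and one with $\delta/\eps\to0$. We cover both by assuming only that, for some fixed $\nu_0$,
\begin{equation}\label{regime}
0<\nu:=\frac{\delta}{\bar\gamma\eps}\le\nu_0,\qquad\text{where }\bar\gamma=\frac{\gamma-1}{2}.
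\end{equation}
Define $b$ by $\rho^{\bar\gamma}=\bar\gamma(1+\delta b)$. Then $U=(b,u)^\top$ solves the symmetric hyperbolic problem
\begin{equation}\label{CEL}
\partial_tU+\frac1{\eps\nu}\mathcal LU+\mathcal N(U,U)=0,\qquad U|_{t=0}=U_0,
\end{equation}
with
\[
\mathcal LU=\begin{bmatrix}\operatorname{div}u\\ \nu\mathbf e_3\times u+\nabla b\end{bmatrix},\qquad
\mathcal N(U,U)=\begin{bmatrix}u\cdot\nabla b+\bar\gamma b\operatorname{div}u\\ u\cdot\nabla u+\bar\gamma b\nabla b\end{bmatrix}.
\]

For incompressible rotating fluids, Strichartz estimates go back to J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier \cite{CDGG,CDGGbook}. They use the axial symmetry to place $x$ in the plane $x_2=0$, and then integrate by parts in the frequency $\xi_2$. A. Dutrifoy \cite{Du} adapted the method to inviscid flows and obtained long lifespans. Y. Koh, S. Lee and R. Takada \cite{KLT} found the sharp range of exponents, and F. Charve \cite{Ch} gave refinements that need no cutoff in the vertical frequency.

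For compressible fluids, E. Feireisl, I. Gallagher and A. Novotn\'y \cite{FGN} studied the limit in a slab. In $\R^3$, V.-S. Ngo and S. Scrobogna \cite{NS} treated $\eps=\delta$, with estimates restricted to bounded frequencies away from the vertical axis and the horizontal plane. P. Mu \cite{Mu} removed this restriction, uniformly under \eqref{regime}. His proof splits each dyadic shell into several pieces, distinguishes high, middle and low frequencies, and often treats the two families of waves separately. M. Fujii and K. Watanabe \cite{FW} obtained the decay rate $t^{-1}$ on dyadic shells; see \cite{FLM} for an application to \eqref{CEL}. H. Ko, B. Pausader, R. Takada and K. Widmayer \cite{KPTW} analysed both dispersion relations by quantitative stationary phase in several frequency regimes, and proved a lifespan of order $\eps^{-1/(q-1)}$ for every $q>2$.

Our purpose is to show that Mu's theorem needs no decomposition into such regions. The device of \cite{CDGG}, which \cite[Section 3.2.2]{Mu} uses in one region, can be applied directly to one kernel with the Sobolev weight $(1+|\xi|^2)^{-2}$. The nonlinear argument rests on the classical local theory, which involves no dispersion.

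\begin{proposition}[\cite{Ka,KM,Ma}]\label{local}
Let $m\ge4$, $U_0\in H^m(\R^3)$ and $\eps,\delta>0$. Then \eqref{CEL} has a unique maximal solution
\[
U\in C([0,T_{\max});H^m)\cap C^1([0,T_{\max});H^{m-1}),
\]
and $\|U(t)\|_{H^m}$ is unbounded if $T_{\max}<\infty$. There is $C_1=C_1(m,\gamma)>0$ such that
\begin{equation}\label{energy}
\|U(t)\|_{H^m}\le\|U_0\|_{H^m}\exp\Big(C_1\int_0^t\|\nabla U(s)\|_{L^\infty}\,ds\Big),\qquad 0\le t<T_{\max}.
\end{equation}
In particular, for some $T^*>0$ and $M_1$ independent of $\eps$ and $\delta$,
\begin{equation}\label{est}
T^*<T_{\max}\qquad\text{and}\qquad\|U\|_{L^\infty(0,T^*;H^m)}\le M_1\|U_0\|_{H^m}.
\end{equation}
\end{proposition}

The parameters do not enter \eqref{energy} because $\mathcal L$ is skew-adjoint with constant coefficients. For non-integer $m$, \eqref{energy} uses the commutator estimate of \cite{KP}; the computation for this system is written out in \cite[Proposition 2.1]{KPTW}.

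The following statement contains \cite[Theorem 1.2]{Mu}, whose two conclusions are \eqref{rate} and \eqref{life}.

\begin{theorem}\label{main}
Assume \eqref{regime}. Let $m\ge4$, $U_0\in H^m(\R^3)$ and $E:=\|U_0\|_{H^m}>0$.

\noindent{\rm(i)} If $T^*$ and $M_1$ satisfy \eqref{est}, then for $l\in\{0,1\}$ and $q\in[4,\infty)$,
\begin{equation}\label{rate}
\|\nabla^lU\|_{L^q(0,T^*;L^\infty)}\le M_2\,\eps^{1/q}(E+E^2),\qquad M_2=C(1+M_1^2T^*).
\end{equation}
{\rm(ii)} There is $M_3>0$ such that \eqref{est} holds with $M_1=2$ and
\begin{equation}\label{Tstar}
T^*=(M_3/E)^{4/3}\eps^{-1/3}.
\end{equation}
In particular, for $0<\eps\le\eps_0:=(M_3/E)^4$,
\begin{equation}\label{life}
T^*\ge\Big(\frac{M_3}{E+E^2}\Big)^{4/7}\eps^{-1/7}.
\end{equation}
The constants $C$ and $M_3$ depend only on $m$, $\gamma$ and $\nu_0$.
\end{theorem}

Section \ref{sec2} derives the theorem from a pointwise bound on one kernel, Proposition \ref{decay}. That bound is proved in Section \ref{sec3}. Section \ref{sec4} contains the $TT^*$ step. Besides Proposition \ref{local}, we quote only Sobolev's embedding, Moser's product inequality and the Hardy--Littlewood--Sobolev inequality.

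\begin{remark}
Three observations replace the case analysis of \cite{Mu}. First, the $\xi_2$-derivatives of all four phases obey the same lower bound \eqref{lower}, which does not degenerate as $\nu\to0$. Second, these derivatives are products of powers of factors whose logarithmic derivatives are at most $1/|\xi_2|$. Hence the vertical axis and the conical points $\pm\nu\mathbf e_3$ need no special care. Third, the plane $\xi_3=0$ costs only the locally integrable factor $|\xi_3|^{-1/2}$.
\end{remark}

\begin{remark}
What is new here is the proof. The lifespan \eqref{Tstar} improves \eqref{life}, but it is the case $q=4$ of \cite[Theorem 1.1]{KPTW}. The range $2<q<4$ of \cite{FW,KPTW} lies outside Mu's theorem, and our argument does not reach it.
\end{remark}

\begin{remark}
The bound on $\nu$ is the standing assumption of \cite{Mu}, and it cannot be dropped. Fix $T^*$, $M_1$ and data with $u_3(0)\not\equiv0$, and let $\delta\le1$. The equation for $u_3$ has no Coriolis term, so \eqref{est} gives $\|\partial_tu_3\|_{L^\infty}\le C/\delta$. Thus $\|u_3(t)\|_{L^\infty}\ge\frac12\|u_3(0)\|_{L^\infty}$ for $t\le c\delta$, and $\|U\|_{L^q(0,T^*;L^\infty)}\ge c\delta^{1/q}$, with constants independent of $\eps$ and $\delta$. So \eqref{rate} forces $\delta/\eps$ to be bounded. For arbitrary $\nu>0$, our proof gives Theorem \ref{main} with $\eps$ replaced by $(1+\nu)^3\eps$.
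\end{remark}

Throughout, $\jb\xi=(1+|\xi|^2)^{1/2}$, $\hat f$ is the Fourier transform of $f$, and $g(D)$ is the Fourier multiplier with symbol $g(\xi)$. We abbreviate $L^q(\R;L^r(\R^3))$ to $L^q_tL^r_x$. The value of $C$ may change from line to line.

\section{Proof of Theorem \ref{main}}\label{sec2}

The symbol of $\mathcal L$ is the skew-Hermitian matrix
\[
\widehat{\mathcal L}(\xi)=\begin{pmatrix}0&i\xi_1&i\xi_2&i\xi_3\\ i\xi_1&0&-\nu&0\\ i\xi_2&\nu&0&0\\ i\xi_3&0&0&0\end{pmatrix},
\]
with characteristic polynomial $\lambda^4+(|\xi|^2+\nu^2)\lambda^2+\nu^2\xi_3^2$. Put
\[
A=|\xi+\nu\mathbf e_3|,\qquad B=|\xi-\nu\mathbf e_3|.
\]
Since $A^2+B^2=2(|\xi|^2+\nu^2)$ and $A^2-B^2=4\nu\xi_3$, the eigenvalues of $\nu^{-1}\widehat{\mathcal L}$ are $i\omega_1,\dots,i\omega_4$, where the $\omega_j$ are
\begin{equation}\label{phases}
\pm\frac{A+B}{2\nu},\qquad\pm\frac{A-B}{2\nu}.
\end{equation}
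They are distinct for almost every $\xi$. The eigenprojections $\Pi_j(\xi)$ are orthogonal, so each $\Pi_j(D)$ has norm at most one on every $H^s$. The linear part of \eqref{CEL} generates the group
\begin{equation}\label{group}
S(t)=\sum_{j=1}^4e^{-i(t/\eps)\omega_j(D)}\Pi_j(D),
\end{equation}
which is unitary on every $H^s$.

\subsection{Estimates for the propagator}

For a real measurable function $\omega$ on $\R^3$, define the absolutely convergent integral
\begin{equation}\label{kernel}
K_\omega(t,x)=\int_{\R^3}e^{ix\cdot\xi+it\omega(\xi)}\jb\xi^{-4}\,d\xi.
\end{equation}

\begin{proposition}\label{decay}
Let $\nu>0$, and let $\omega$ be any of the functions \eqref{phases}. Then, with an absolute constant $C$,
\[
|K_\omega(t,x)|\le C(1+\nu)^{3/2}|t|^{-1/2}\qquad(t\ne0,\ x\in\R^3).
\]
\end{proposition}

We prove this in Section \ref{sec3}. It yields the only Strichartz estimate that we need.

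\begin{proposition}\label{strich}
For all $\eps,\nu>0$ and $q\in[4,\infty)$, with an absolute constant $C$,
\[
\|S(t)f\|_{L^q_tL^\infty_x}\le C\big((1+\nu)^3\eps\big)^{1/q}\|f\|_{H^2}.
\]
\end{proposition}

\begin{proof}
Apply Propositions \ref{decay} and \ref{TT} to each component of each term of \eqref{group}. The change of variable $t\mapsto-t/\eps$ produces the factor $\eps^{1/4}$, which proves the case $q=4$. Also $\|S(t)f\|_{L^\infty}\le C\|f\|_{H^2}$ for all $t$, by Sobolev's embedding. H\"older's inequality in $t$ gives the remaining $q$.
\end{proof}

\subsection{Convergence rate and lifespan}

We use a continuity argument of the usual kind; compare \cite{KLT,KPTW}. For $T<T_{\max}$, set
\[
X(T)=\int_0^T\|U(t)\|_{W^{1,\infty}}\,dt.
\]
Moser's inequality \cite{Ma} states that $\|fg\|_{H^3}\le C(\|f\|_{L^\infty}\|g\|_{H^3}+\|g\|_{L^\infty}\|f\|_{H^3})$. It gives $\|\mathcal N(U,U)\|_{H^3}\le C\|U\|_{W^{1,\infty}}\|U\|_{H^4}$. By Duhamel's formula,
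\[
U(t)=S(t)U_0-\int_0^tS(t-s)\mathcal N(U,U)(s)\,ds.
\]
Apply Minkowski's inequality in $s$ and Proposition \ref{strich} to this identity and to its gradient. Using \eqref{regime}, we get for $q\in[4,\infty)$
\begin{equation}\label{key}
\begin{split}
\|U\|_{L^q(0,T;W^{1,\infty})}&\le C\eps^{1/q}\Big(\|U_0\|_{H^3}+\int_0^T\|\mathcal N(U,U)(s)\|_{H^3}\,ds\Big)\\
&\le C_2\,\eps^{1/q}\Big(E+X(T)\,\|U\|_{L^\infty(0,T;H^m)}\Big),
\end{split}
\end{equation}
where $C_2=C_2(m,\gamma,\nu_0)$.

\textbf{Proof of (i).} Sobolev's embedding and \eqref{est} give $X(T^*)\le CT^*M_1E$. Inserting this and \eqref{est} into \eqref{key} gives \eqref{rate}.

\textbf{Proof of (ii).} Let $\theta=C_1^{-1}\ln2$, $C_3=C_2(1+2\theta)$ and $M_3=\theta/(2C_3)$, and define $T^*$ by \eqref{Tstar}. Suppose that $T\le T^*$, $T<T_{\max}$ and $X(T)\le\theta$. Then $\|U\|_{L^\infty(0,T;H^m)}\le2E$ by \eqref{energy}. H\"older's inequality and \eqref{key} with $q=4$ now give
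\[
X(T)\le T^{3/4}\|U\|_{L^4(0,T;W^{1,\infty})}\le C_3T^{3/4}\eps^{1/4}E\le C_3M_3=\theta/2.
\]
Since $X$ is continuous and $X(0)=0$, it follows that $X\le\theta/2$ on $[0,T^*]\cap[0,T_{\max})$. Hence $\|U(t)\|_{H^m}\le2E$ there, and $T_{\max}>T^*$ by Proposition \ref{local}.

Finally, if $\eps\le\eps_0$, then $R:=M_3E^{-1}\eps^{-1/4}\ge1$. So $T^*=R^{4/3}\ge R^{4/7}$, which implies \eqref{life}. \qed

\section{Proof of Proposition \ref{decay}}\label{sec3}

Changing the sign of $t$ if necessary, we may take $\omega=(A\pm B)/(2\nu)$. Both $\omega$ and $\jb\xi$ are invariant under rotations about the vertical axis, so we may assume $x_2=0$. Both are even in $\xi_2$. Writing $y=\xi_2$ and $\zeta=(\xi_1,\xi_3)$, we obtain
\begin{equation}\label{slice}
|K_\omega(t,x)|\le2\int_{\R^2}|J(\zeta)|\,d\zeta,\qquad J(\zeta)=\int_0^\infty e^{it\omega}\jb\xi^{-4}\,dy.
\end{equation}

Fix $\zeta$ with $\xi_3\ne0$, and let $y>0$. Then $A,B\ge y>0$, $\partial_yA=y/A$ and $\partial_yB=y/B$. Using $A-B=4\nu\xi_3/(A+B)$, we find
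\begin{equation}\label{deriv}
\partial_y\omega=\frac y{2\nu}\Big(\frac1A\pm\frac1B\Big)=
\begin{cases}
\dfrac{y(A+B)}{2\nu AB}&\text{for the sign }+,\\[3mm]
-\dfrac{2\xi_3\,y}{AB(A+B)}&\text{for the sign }-.
\end{cases}
\end{equation}
The first expression exceeds the second in modulus, since $A^{-1}+B^{-1}\ge|A^{-1}-B^{-1}|$. Moreover, $A,B\le(1+\nu)\jb\xi$. So for both signs
\begin{equation}\label{lower}
|\partial_y\omega|\ge\frac{|\xi_3|\,y}{(1+\nu)^3\jb\xi^3}.
\end{equation}
Set $\Psi=\jb\xi^{-4}/\partial_y\omega$. By \eqref{lower} and $\jb\xi\ge\jb\zeta$,
\begin{equation}\label{size}
|\Psi|\le\frac\kappa y,\qquad\text{where }\kappa=\frac{(1+\nu)^3}{|\xi_3|\jb\zeta}.
\end{equation}

By \eqref{deriv}, up to a factor independent of $y$, the function $\Psi$ equals
\[
y^{-1}\jb\xi^{-4}AB\,(A+B)^{\mp1}.
\]
Each $F\in\{y,\jb\xi,A,B\}$ has the form $(y^2+c)^{1/2}$ with $c\ge0$ independent of $y$. It therefore satisfies $0\le\partial_yF\le F/y$, and by addition so does $F=A+B$. The absolute values of the five exponents add up to $8$. Logarithmic differentiation thus gives
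\begin{equation}\label{variation}
|\partial_y\Psi|\le\frac{8|\Psi|}y\le\frac{8\kappa}{y^2}.
\end{equation}

Let $\eta>0$. On $(0,\eta)$ we bound the integrand of $J$ by $\jb\zeta^{-4}$. On $(\eta,\infty)$ we write it as $(it)^{-1}\Psi\,\partial_ye^{it\omega}$ and integrate by parts. The boundary term at infinity vanishes by \eqref{size}. By \eqref{size} and \eqref{variation},
\[
|J(\zeta)|\le\frac\eta{\jb\zeta^4}+\frac1{|t|}\Big(\frac\kappa\eta+\int_\eta^\infty\frac{8\kappa}{y^2}\,dy\Big)=\frac\eta{\jb\zeta^4}+\frac{9\kappa}{|t|\eta}.
\]
The choice $\eta=3\jb\zeta^2(\kappa/|t|)^{1/2}$ yields
\[
|J(\zeta)|\le6(1+\nu)^{3/2}|t|^{-1/2}\,|\xi_3|^{-1/2}\jb\zeta^{-5/2}.
\]
In polar coordinates,
\[
\int_{\R^2}|\xi_3|^{-1/2}\jb\zeta^{-5/2}\,d\zeta=\int_0^{2\pi}|\sin\alpha|^{-1/2}\,d\alpha\int_0^\infty r^{1/2}\jb r^{-5/2}\,dr<\infty.
\]
Together with \eqref{slice}, this proves the proposition. \qed

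\section{The $TT^*$ argument}\label{sec4}

This step is classical; see, for example, \cite{KT}. We include the short proof, with the Sobolev weight placed in the kernel.

\begin{proposition}\label{TT}
Let $\omega$ be real and measurable. Suppose that the kernel \eqref{kernel} satisfies $|K_\omega(t,x)|\le\Lambda|t|^{-1/2}$ for all $t\neq0$ and $x\in\R^3$. Then, with an absolute constant $C$,
\[
\|e^{it\omega(D)}f\|_{L^4_tL^\infty_x}\le C\Lambda^{1/2}\|f\|_{H^2}.
\]
\end{proposition}

\begin{proof}
For $f\in H^2$ we have $\hat f\in L^1$, so $v(t,x)=e^{it\omega(D)}f(x)$ is bounded and continuous. Let $G\in L^1(\R\times\R^3)$ be such that $g(t):=\|G(t,\cdot)\|_{L^1}$ satisfies $\|g\|_{L^{4/3}}\le1$. Put
\[
\widetilde G(\xi)=\iint e^{ix\cdot\xi+it\omega(\xi)}G(t,x)\,dx\,dt.
\]
By Fubini's theorem, $\iint vG\,dx\,dt=(2\pi)^{-3}\int\hat f\,\widetilde G\,d\xi$. The Cauchy--Schwarz inequality and Fubini's theorem give
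\begin{align*}
\Big|\iint vG\,dx\,dt\Big|^2&\le C\|f\|_{H^2}^2\int|\widetilde G(\xi)|^2\jb\xi^{-4}\,d\xi\\
&=C\|f\|_{H^2}^2\iiiint K_\omega(t-s,x-z)\,G(t,x)\overline{G(s,z)}\,dx\,dz\,dt\,ds\\
&\le C\Lambda\|f\|_{H^2}^2\iint\frac{g(t)g(s)}{|t-s|^{1/2}}\,dt\,ds.
\end{align*}
By the Hardy--Littlewood--Sobolev inequality on $\R$ \cite[Chapter VIII]{St}, the last double integral is at most $C\|g\|_{L^{4/3}}^2\le C$. The supremum of $|\iint vG\,dx\,dt|$ over these $G$ is $\|v\|_{L^4_tL^\infty_x}$, which completes the proof.
\end{proof}

\end{document}
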